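\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\title{A Coherent State Construction of the Star Product\\
       of Wick Type for K\"ahler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\D}{\mathcal D}
\newcommand{\Sy}{\mathcal S}
\newcommand{\cc}[1]{\overline{#1}}
\newcommand{\db}{\bar\partial}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Proof}{\noindent{\sc Proof: }}
\newcommand{\QED}{\hfill$\square$\medskip}

\newtheorem{LEMMA}{Lemma}[section]
\newtheorem{THEOREM}[LEMMA]{Theorem}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bordemann and Waldmann that
every K\"ahler manifold carries a star product of Wick type whose $m$-th
bidifferential operator has order $m$ in each argument and for which
complex conjugation is an involution. Left multiplication by $f$ is
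defined as the operator whose Berezin symbol is the holomorphic Taylor
series of $f$. It exists because the symbol map is triangular, and
associativity follows from one commutator identity. No connection is
used and no compatibility condition has to be checked. We then show
that the Fedosov star product of Wick type is this product.
\end{abstract}

\section{Introduction}

Deformation quantization, as formulated by Bayen, Flato, Fronsdal,
Lichnerowicz and Sternheimer \cite{BFFLS}, replaces the pointwise
product of smooth complex functions on a symplectic manifold
$(M,\omega)$ by a series
\[
  f*g=\sum_{m=0}^\infty \nu^m C_m(f,g),\qquad \nu=2\hbar,
\]
of bidifferential operators. Extended bilinearly to
$C^\infty(M)[[\nu]]$, with $\nu$ real, such a series will be called a
star product if
\begin{eqnarray}
  (f*g)*h &=& f*(g*h), \label{Assoc}\\
  1*f &=& f*1 \;=\; f, \label{Unit}\\
  C_0(f,g) &=& fg, \label{Czero}\\
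  f*g-g*f &=& i\hbar\{f,g\}+O(\hbar^2), \label{Bracket}\\
  \cc{f*g} &=& \bar g*\bar f. \label{Herm}
\end{eqnarray}
It is a \emph{Vey} star product if $C_m$ has order $m$ in each
argument. On a K\"ahler manifold it is of \emph{Wick type} if every
$C_m$ takes only holomorphic derivatives of $f$ and only
antiholomorphic derivatives of $g$. Products of this kind go back to
Berezin's calculus of coherent states \cite{Ber}.

Bordemann and Waldmann \cite[Thm.~4.7]{BW} obtained a Vey star product
of Wick type on every K\"ahler manifold by adapting Fedosov's
construction \cite{Fed}. Karabegov \cite{Kar96} independently
constructed and classified the products of Wick type, in the opposite
convention, and later identified the one in \cite{BW} \cite{Kar99}; see
also Neumaier \cite{Neu}. Constructions by sums over graphs are due to
Reshetikhin and Takhtajan \cite{RT} and to Gammelgaard \cite{Gam}. The
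shortest existence proof known to us is Karabegov's. He describes the
left multiplications as a commutant and builds them order by order. At
each order he checks the compatibility of an overdetermined system and
solves it by a Poincar\'e lemma for symbols adapted to a commuting frame.
A further argument shows that the product is bidifferential, and the
orders of the $C_m$ are not discussed there.

This letter has two aims. The first is an existence proof without these
steps (Theorem~\ref{Main}). We keep Karabegov's commutant, but compute
it with Berezin's symbol map. This map is triangular, hence bijective
(Lemma~\ref{Bij}), and it turns the commutation relations into the
equations defining a Taylor series (Lemma~\ref{Comm}). The geometric
series which inverts it displays the type and the order of every $C_m$.
The only geometric input is the existence of local K\"ahler potentials.

Closely related formulas are known as \emph{consequences} of existence.
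Karabegov expressed the left multiplications by a different geometric
series in \cite{Kar11}. In \cite{Kar12} he used the series $e$ of
(\ref{Coherent}) below, and deduced from \cite{Kar96} that the
coefficient matrix of the product is inverse to that of the exponential
of Calabi's function. Our definition (\ref{Def}) is in substance this
inversion formula. Chan, Leung and Li \cite{CLL} proved a similar
identity for the flat sections of a Fedosov connection. Our contribution
is to start from the formula and to derive the whole theorem from it.

The second aim is to recover also the assertions of \cite[Thm.~4.7]{BW}
about the Fedosov product itself (Theorem~\ref{FedMain}). That part is
not needed for existence. No result of \cite{BW} is used in either part.

\section{Some Notation}

Repeated indices are summed, and $\alpha,\beta$ are multi-indices. By a
\emph{chart} of the K\"ahler manifold $M$ we mean an open set $U$ with
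holomorphic coordinates $z^1,\dots,z^n$ and a real potential $\Phi$.
Writing $\partial_k=\partial/\partial z^k$ and
$\db_l=\partial/\partial\bar z^l$, we have, with the signs of \cite{BW},
\[
  \omega=\tfrac i2\,\omega_{k\bar l}\,dz^k\wedge d\bar z^l,\quad
  \omega_{k\bar l}=\partial_k\db_l\Phi,\quad
  \{f,g\}=\tfrac2i\,\omega^{k\bar l}
  (\partial_kf\,\db_lg-\partial_kg\,\db_lf),
\]
where $\omega^{k\bar l}\omega_{t\bar l}=\delta^k_t$. A differential
operator is of type $(1,0)$ if it involves only the $\partial_k$, and of
type $(0,1)$ if it involves only the $\db_l$.

Let $\D$ be the algebra of series $\sum_{m\ge0}\nu^mA_m$ in which $A_m$
is a differential operator on $U$ of type $(0,1)$ and of order at most
$m$. It does not depend on the coordinates, and its elements commute
with multiplication by holomorphic functions. They can be written
uniquely as
\[
  A=\sum_\beta a_\beta\,(\nu\db)^\beta,\qquad
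  a_\beta\in C^\infty(U)[[\nu]].
\]
We set
\[
  P_k=\nu\partial_k+\partial_k\Phi .
\]
Then $[P_k,\D]\subseteq\D$, since $\partial_k\Phi\in\D$ and
$[\partial_k,\cdot\,]$ merely differentiates the $a_\beta$.

Let $\Sy=C^\infty(U)[[y^1,\dots,y^n,\nu]]$, where $\nu$ and all $y^k$
have \emph{weight} one. The holomorphic Taylor series of
$f\in C^\infty(U)[[\nu]]$ is
\[
  jf=\sum_\alpha\frac{y^\alpha}{\alpha!}\,\partial^\alpha f\in\Sy .
\]
Put $X_k=\partial_k-\partial/\partial y^k$. Comparison of coefficients
shows that for $a\in\Sy$
\begin{equation}\label{Taylor}
  X_1a=\dots=X_na=0\quad\Longleftrightarrow\quad a=j(a|_{y=0}).
\end{equation}
Since $\omega$ is nondegenerate, the linear forms
$\xi_l=\omega_{k\bar l}\,y^k$ may be used as variables in place of the
$y^k$. Hence
\[
  q:\Sy\to\D,\qquad
  q\Big(\sum_\beta a_\beta\,\xi^\beta\Big)=\sum_\beta a_\beta\,(\nu\db)^\beta
\]
is a $C^\infty(U)[[\nu]]$-linear bijection.

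\section{The Berezin star product of Wick type}\label{BerSec}

Fix a chart. The formal coherent state is the series
\begin{equation}\label{Coherent}
  e=\exp(\varphi/\nu),\qquad \varphi=j\Phi-\Phi .
\end{equation}
As $\varphi$ vanishes at $y=0$, it is an invertible element of the ring
of power series in $y$ over $C^\infty(U)[[\nu]][\nu^{-1}]$. Operators
from $\D$ act on this ring coefficientwise. We define the \emph{symbol}
of $A\in\D$ by
\begin{equation}\label{Symbol}
  s(A)=e^{-1}A(e)=\sum_\beta a_\beta\,(\nu\db+\db\varphi)^\beta\,1 .
\end{equation}
Each operator $\nu\db_l+\db_l\varphi$ raises the weight, so
$s(A)\in\Sy$. Moreover $s(A)|_{y=0}=A1$, because $e|_{y=0}=1$.

\begin{LEMMA}\label{Bij}
The map $N=\id-s\circ q$ is $C^\infty(U)[[\nu]]$-linear and does not
lower the weight. The symbol map $s:\D\to\Sy$ is bijective, with inverse
$q\circ\sum_{p\ge0}N^p$.
\end{LEMMA}
\Proof
Linearity is clear from (\ref{Symbol}). We have
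\[
  \nu\db_l+\db_l\varphi=\xi_l+\nu\db_l+(\mbox{terms of weight}\ge2).
\]
Hence every term of $N\xi^\beta=\xi^\beta-(\nu\db+\db\varphi)^\beta1$
either has weight greater than $|\beta|$, or has weight $|\beta|$ and
contains $\nu$. So $N$ raises either the weight or, at equal weight, the
power of $\nu$. A term of weight $m$ contains at most $m$ factors $\nu$.
Therefore $N$ is nilpotent modulo terms of weight greater than $m$, for
every $m$, and $\sum_pN^p$ converges to the inverse of $s\circ q$.
\QED

For $f,g\in C^\infty(U)[[\nu]]$ we can now define
\begin{equation}\label{Def}
  L_f=s^{-1}(jf),\qquad
  f*g=L_f\,g=q\Big(\sum_{p\ge0}N^p\,jf\Big)\,g .
\end{equation}
Note that $L_f1=f$ and $L_1=\id$.

\begin{LEMMA}\label{Comm}
An operator $A\in\D$ commutes with $P_1,\dots,P_n$ if and only if
$A=L_f$, where $f=A1$.
\end{LEMMA}
\Proof
Put $T_k=P_k-\nu\,\partial/\partial y^k=\nu X_k+\partial_k\Phi$. From
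$X_k\varphi=-\partial_k\Phi$ we get $T_ke=0$, and thus
$T_k(ea)=\nu e\,X_ka$ for $a\in\Sy$. Since $A$ commutes with
$\partial/\partial y^k$,
\[
  s([P_k,A])=e^{-1}[T_k,A]\,e=e^{-1}T_k\big(e\,s(A)\big)=\nu X_k\,s(A).
\]
As $s$ is injective, $A$ commutes with all $P_k$ if and only if all
$X_ks(A)$ vanish. By (\ref{Taylor}) this means $s(A)=j(A1)$.
\QED

\begin{THEOREM}\label{Main}
On every K\"ahler manifold $M$ the local products {\rm(\ref{Def})} fit
together to a Vey star product of Wick type, which satisfies
{\rm(\ref{Assoc})--(\ref{Herm})}. If $f$ is holomorphic and $g$ is
antiholomorphic on an open set, then $h*f=hf$ and $g*h=gh$ on this set
for every $h$.
\end{THEOREM}
\Proof
\emph{Associativity and unit.} The operator $L_fL_g\in\D$ commutes with
the $P_k$ and maps $1$ to $f*g$. So $L_fL_g=L_{f*g}$ by
Lemma~\ref{Comm}, which is (\ref{Assoc}). Equation (\ref{Unit}) was
noted above.

\emph{Type and order.} Let $f,g\in C^\infty(U)$. The map $q$ sends a
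term $a\,\nu^t\xi^\beta$ of weight $m$ to $\nu^ma\,\db^\beta$, so
$C_m(f,g)$ comes from the part of weight $m$ of $\sum_pN^pjf$. As $N$ is
$C^\infty(U)$-linear and does not lower the weight, $C_m(f,g)$ is a
combination, with smooth coefficients, of the
$\partial^\alpha f\,\db^\beta g$ with $|\alpha|,|\beta|\le m$. Terms
with $|\alpha|=|\beta|=m$ arise only for $p=0$, since $N$ raises the
weight or the power of $\nu$. Because $y^k=\omega^{k\bar l}\xi_l$, they
add up to
\[
  \frac1{m!}\,\omega^{k_1\bar l_1}\cdots\omega^{k_m\bar l_m}\,
  (\partial_{k_1}\cdots\partial_{k_m}f)\,(\db_{l_1}\cdots\db_{l_m}g).
\]
This proves the Wick and Vey properties. Together with (\ref{Unit}) it
gives $C_0(f,g)=fg$ and $C_1(f,g)=\omega^{k\bar l}\partial_kf\,\db_lg$,
hence (\ref{Czero}) and (\ref{Bracket}). The last sentence of the
theorem follows from the Wick property and (\ref{Unit}).

\emph{Conjugation.} The operators $\bar P_l=\nu\db_l+\db_l\Phi$ lie in
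$\D$ and commute with the $P_k$. By Lemma~\ref{Comm} they are left
multiplications, so $\bar P_l(g*h)=(\bar P_lg)*h$. Hence, for fixed $f$,
the operator $A:g\mapsto\cc{\bar g*\bar f}$ commutes with the $P_k$. It
lies in $\D$ by the previous step, and $A1=f$. Thus $A=L_f$, which is
(\ref{Herm}).

\emph{Change of chart.} Formula (\ref{Def}) is compatible with
restriction to open subsets. On the overlap with a second chart
$(U',z',\Phi')$ we have
\[
  P'_k=\frac{\partial z^t}{\partial z'^k}\,P_t
       +\frac{\partial(\Phi'-\Phi)}{\partial z'^k}.
\]
The functions appearing here are holomorphic, since
$\partial\db(\Phi'-\Phi)=0$. So $L_f$ commutes with the $P'_k$, and
Lemma~\ref{Comm} in the second chart gives $L_f=L'_f$.
\QED

This completes the existence proof. Positivity of $\omega$ was not used,
so the theorem holds for pseudo-K\"ahler manifolds as well.

\section{The Fedosov star product of Wick type}

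We recall the definition of the product $*'$ of \cite{BW}. In a chart,
the Fedosov algebra consists of the power series in $y^k$, $\bar y^l$
and $\nu$ whose coefficients are differential forms; $y^k$ and
$\bar y^l$ transform like $dz^k$ and $d\bar z^l$. The \emph{symmetric
degree} is the degree in $y,\bar y$, and $\Deg$ is the symmetric degree
plus twice the degree in $\nu$. The associative fibrewise Wick product
is $a\circ b=\sum_m(i\hbar/2)^m\Lambda^{(m)}(a,b)$, where
\[
  \Lambda^{(m)}(a,b)=\frac{(4/i)^m}{m!}\,
  \omega^{k_1\bar l_1}\cdots\omega^{k_m\bar l_m}\,
  \frac{\partial^ma}{\partial y^{k_1}\cdots\partial y^{k_m}}\wedge
  \frac{\partial^mb}{\partial\bar y^{l_1}\cdots\partial\bar y^{l_m}} .
\]
Each contraction thus carries a factor $\nu\omega^{k\bar l}$.
Commutators are graded by the form degree, and they are divisible by
$\hbar$. Let $\sigma$ be the projection onto $C^\infty(M)[[\nu]]$ which
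sets $y,\bar y,dz,d\bar z$ to zero, and let
$\delta=dz^k\wedge\partial/\partial y^k
+d\bar z^l\wedge\partial/\partial\bar y^l$. On terms of symmetric degree
$t$ and form degree $u$ put
$\delta^{-1}=(t+u)^{-1}\big(y^k\iota(\partial_k)+\bar y^l\iota(\db_l)\big)$,
and $\delta^{-1}=0$ if $t+u=0$.

Let $\nabla$ be the covariant exterior derivative of the K\"ahler
connection. Both $\delta$ and $\nabla$ are graded derivations of
$\circ$, because $\omega^{k\bar l}$ is parallel. The curvature defines
an element $R$, a combination of the monomials
$y^t\bar y^u\,dz^k\wedge d\bar z^l$, and the standard identities
\cite{Fed} are
\[
\begin{array}{c}
  \delta^2=(\delta^{-1})^2=0,\qquad
  \delta\delta^{-1}+\delta^{-1}\delta+\sigma=\id,\qquad
  \delta\nabla+\nabla\delta=0,\\[2mm]
  \delta R=\nabla R=0,\qquad \nabla^2=\frac i\hbar\ad R .
\end{array}
\]
The last one holds for the Wick product just as for the Weyl product:
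$R$ is linear in $y$ and in $\bar y$, so in both cases $\ad R$ is
$i\hbar$ times the fibrewise Poisson bracket with $R$. The equations
\begin{eqnarray}
  r&=&\delta^{-1}\big(R+\nabla r+\tfrac i\hbar\,r\circ r\big),
      \qquad \Deg r\ge3,\label{rRec}\\
  \tau(f)&=&f+\delta^{-1}\big(\nabla\tau(f)
      +\tfrac i\hbar[r,\tau(f)]\big)\label{tauRec}
\end{eqnarray}
determine a one-form $r$ and a zero-form $\tau(f)$ by recursion on
$\Deg$, and
\[
  f*'g=\sigma\big(\tau(f)\circ\tau(g)\big)
      =\sum_m(i\hbar/2)^mM'_m(f,g).
\]
The next lemma and its proof are Fedosov's \cite{Fed}; we include them
for completeness.

\begin{LEMMA}\label{FedAss}
The product $*'$ is associative.
\end{LEMMA}
\Proof
Let $D=-\delta+\nabla+\frac i\hbar\ad r$. If $Da=0$, $\delta^{-1}a=0$
and $\sigma a=0$, then $a=\delta^{-1}(D+\delta)a$, and so $a=0$ because
$\delta^{-1}(D+\delta)$ raises $\Deg$. We use this three times. First,
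$\Omega=R-\delta r+\nabla r+\frac i\hbar r\circ r$ satisfies $D\Omega=0$
by the identities above and $\delta^{-1}\Omega=0$ by (\ref{rRec}). So
$\Omega=0$, and $D^2=\frac i\hbar\ad\Omega=0$. Next,
$\delta^{-1}D\tau(f)=0$ by (\ref{tauRec}), so $D\tau(f)=0$. Finally,
$a=\tau(f)\circ\tau(g)-\tau(f*'g)$ is a zero-form with $Da=0$ and
$\sigma a=0$, so it vanishes.
\QED

Let $I_p$ be the space of series all of whose terms contain at least $p$
factors from among the $y^k$ and $dz^k$. Let $\pi$ set $y$ and $dz$ to
zero, so that $\ker\pi=I_1$. Define $\bar I_p$ and $\bar\pi$ likewise
with $\bar y$ and $d\bar z$. The product $\circ$ never removes a $y$
from its right factor or a $\bar y$ from its left factor. Hence
\begin{equation}\label{Ideal}
  a\circ I_p\subseteq I_p,\qquad \bar I_p\circ a\subseteq\bar I_p .
\end{equation}
The use of these projections follows \cite{Kar99,Neu}, and the first
assertion below sharpens \cite[Lemma~4.5]{BW}.

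\begin{LEMMA}\label{Reduced}
We have $r\in I_2\cap\bar I_2$. Moreover $v_g=\pi\tau(g)$ is the unique
solution of
\begin{equation}\label{vRec}
  v=g+\delta^{-1}\pi\big(\nabla v+\tfrac i\hbar\,r\circ v\big).
\end{equation}
\end{LEMMA}
\Proof
The spaces $I_p$ and $\bar I_p$ are stable under $\nabla$ and
$\delta^{-1}$, and $R\in I_2\cap\bar I_2$. So the first assertion
follows from (\ref{rRec}) and (\ref{Ideal}) by induction on $\Deg$. Now
apply $\pi$, which commutes with $\delta^{-1}$, to (\ref{tauRec}). We
have $\pi\nabla=\pi\nabla\pi$, and (\ref{Ideal}) gives
$\pi(\tau(g)\circ r)=0$ and $\pi(r\circ\tau(g))=\pi(r\circ v_g)$. This
yields (\ref{vRec}), which determines $v$ by recursion on $\Deg$.
\QED

The last theorem contains \cite[Thm.~4.7]{BW} in its original form. The
equality of the two products is Karabegov's theorem \cite{Kar99}, and
the element $v$ in its proof also appears there. We write
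$\tau(f)_{t,l}$ for the coefficient of $\hbar^l$ in the part of
$\tau(f)$ of symmetric degree $t$.

\begin{THEOREM}\label{FedMain}
The product $*'$ equals the product $*$ of Theorem~{\rm\ref{Main}}. In
particular $M'_m$ has order $m$ in each argument, it is of type $(1,0)$
in the first and of type $(0,1)$ in the second, and $h*'f=hf$,
$g*'h=gh$ on any open set where $f$ is holomorphic and $g$ is
antiholomorphic. Moreover, for all $f,g\in C^\infty(M)$,
\begin{equation}\label{MFormula}
  M'_m(f,g)=\sum_{k=0}^m\sum_{l=0}^k(-2i)^k\,
  \Lambda^{(m-k)}\big(\tau(f)_{m-k,\,l}\,,\;\tau(g)_{m-k,\,k-l}\big).
\end{equation}
\end{THEOREM}
\Proof
Only the parts of $a$ and $b$ of symmetric degree $t$ contribute to
$\sigma\Lambda^{(t)}(a,b)$. Collecting powers of $\hbar=(-2i)(i\hbar/2)$
gives (\ref{MFormula}).

For the rest we work in a chart and apply Lemma~\ref{Comm} to
$A:g\mapsto f*'g$. By (\ref{Ideal}), $Ag=\sigma(\tau(f)\circ v_g)$.
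Equation (\ref{vRec}) gives $v_1=1$, so $A1=f$.

Let $w$ count the factors $\nu$, $\bar y$ and $d\bar z$ of a term. This
degree is additive under $\circ$ and is preserved by $\delta^{-1}$. The
operator $\pi\nabla$ raises it by one and takes at most one derivative,
an antiholomorphic one. The operator
$v\mapsto\frac i\hbar\pi(r\circ v)$ raises it by at least one, since
$r\in\bar I_2$, and is $C^\infty(U)$-linear. By (\ref{vRec}), the part
of $v_g$ with $w=m$ is therefore obtained from $g\in C^\infty(U)$ by
operators of type $(0,1)$ and order at most $m$. Only parts with
$w\le m$ enter the coefficient of $\nu^m$ in $Ag$. Hence $A\in\D$.

Now let $g=\partial_k\Phi$ and
$v=\partial_k\Phi+\omega_{k\bar l}\,\bar y^l$. Then
$r\circ v=rv+\nu\,\partial r/\partial y^k$ lies in $I_1$, since
$r\in I_2$. The K\"ahler connection satisfies
$\nabla_{\db_t}\partial_k=0$ and $\nabla\omega=0$, so
$\pi\nabla(\omega_{k\bar l}\,\bar y^l)=0$ and
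$\pi\nabla v=\omega_{k\bar l}\,d\bar z^l$. Thus $v$ solves (\ref{vRec}),
and for every $h$
\[
  h*'\partial_k\Phi=\sigma(\tau(h)\circ v)
  =h\,\partial_k\Phi+\nu\,\sigma\Big(\frac{\partial\tau(h)}{\partial y^k}\Big).
\]
Every term of the one-form $r\in I_2\cap\bar I_2$ contains both a $y$
and a $\bar y$, so $[r,\tau(h)]$ has no part of symmetric degree zero.
By (\ref{tauRec}) the part of $\tau(h)$ of symmetric degree one is then
$\delta^{-1}dh$. We conclude that $h*'\partial_k\Phi=P_kh$. By
Lemma~\ref{FedAss}, $A$ commutes with the $P_k$, and Lemma~\ref{Comm}
gives $A=L_f$.
\QED

\end{document}
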